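\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\pr}{\mathfrak{pr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Triple product $L$-functions of vanishing order at least 3]{Triple product $L$-functions of central vanishing order at least 3 over every totally real field}
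\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every totally real field, we construct unconditionally infinitely many primitive triple product $L$-functions of weights $(2,1,1)$ with central vanishing order at least 3. Granting the height formula of Yuan, Zhang and Zhang, we also find three elliptic curves over $\BQ$ whose triple product $L$-function is primitive and has central vanishing order exactly 3.
\end{abstract}
\maketitle

\section{Introduction}

Gross and Zagier \cite{GZ} exhibited an elliptic curve over $\BQ$ whose $L$-function has a central zero of order exactly 3. Sarnak asked for analogs in higher dimension, and Qiu \cite{Qiu} proposed to look for them among triple product $L$-functions. The main result of \cite{Qiu} (Theorems 1.1 and 8.2) concerns sixteen Hilbert newforms of parallel weight 2 over the octic field $\BQ(\zeta_{32}+\zeta_{32}^{-1})$. It asserts that the triple product $L$-function of any three of them has central vanishing order at least 3. Its proof uses a height formula from the unpublished manuscript \cite{YZZ0}.

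Thus \cite{Qiu} gives a lower bound for finitely many triples over one field. In this paper we obtain infinitely many triples over every totally real field, and an exact order over $\BQ$.

High order zeros are easy to produce by multiplying $L$-functions. To exclude this, we call the $L$-function of an $\ell$-adic representation $V$ of $G_F=\mathrm{Gal}(\overline\BQ/F)$ \emph{primitive} if $\Ind_F^\BQ V$ is absolutely irreducible.

\begin{thm}\label{A}
Let $F$ be any totally real number field. There are infinitely many triples $(f,g,h)$ of non-dihedral Hilbert newforms over $F$, of parallel weights $2,1,1$ and with central characters of product $1$, whose triple product $L$-functions are primitive, pairwise distinct, and satisfy
$$\ord_{s=1}L(s,f\otimes g\otimes h)\geq 3$$
at the center $s=1$.
\end{thm}

Theorem \ref{A} is unconditional. For three forms of weight 2 we need, as Qiu does, the generalized Gross--Kudla formula \cite{GK,YZZ0}. We state it as (GK) in Section \ref{sec:crit}, for level structures at which it is also invoked in \cite[Theorems 5.6 and 7.2]{Qiu}. Since \cite{YZZ0} is unpublished, we keep it as an explicit hypothesis.

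\begin{thm}\label{B}
Consider the elliptic curves over $\BQ$
\begin{align*}
E_1&:\ y^2+y=x^3+x^2,\\
E_2&:\ y^2+y=x^3-x^2-19x+39,\\
E_3&:\ y^2+y=x^3-8x-12,
\end{align*}
of conductors $43$, $129$ and $215$. Their triple product $L$-function is primitive, and its central vanishing order is $1$ or $3$. Granting \textup{(GK)},
$$\ord_{s=2}L\left(s,h^1(E_1)\otimes h^1(E_2)\otimes h^1(E_3)\right)=3.$$
\end{thm}

This $L$-function has degree 8 over $\BQ$, while those of \cite[Theorem 8.2]{Qiu} have degree 64. The examples over $\BQ$ in \cite[Section 7]{Qiu} have a repeated factor and are not primitive. If primitivity is weakened to irreducibility over $F$, we can also pass the bound 3 over Qiu's field.

\begin{thm}\label{C}
Grant \textup{(GK)} and let $F=\BQ(\zeta_{32}+\zeta_{32}^{-1})$. There are three distinct Hilbert newforms over $F$ of parallel weight $2$ such that the tensor product of their Galois representations is irreducible and its $L$-function has central vanishing order at least $4$.
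\end{thm}

For Theorem \ref{A}, we construct elliptic curves of rank at least 2 and root number $-1$ over totally real quartic extensions of $F$. Their analytic rank is at least 3 by the usual application of the Gross--Zagier--Kolyvagin theorem, in the version of S.~Zhang \cite{Zha}. The two points come from a hyperelliptic curve with two maps to one elliptic curve, a device of \cite{Mes2,ST,RS}. The new point is to choose the twisting polynomial to be the Wronskian of a quartic pencil with square resultant. This forces the relevant Artin representation into $\SO_4$, so that it is a tensor product. Triple products of these weights are studied by Darmon and Rotger in \cite{DR}.

Theorems \ref{B} and \ref{C} follow Qiu's strategy of proving that a diagonal cycle vanishes. Qiu derives the vanishing from the hyperellipticity asserted in \cite[Theorem 5.9]{Dem}. We do not use that assertion, and we claim nothing about the sixteen forms above. We observe instead that any involution kills the components of the diagonal on which it acts by $-1$; compare the use of automorphisms in \cite{QZ1}. A suitable involution of the non-hyperelliptic curve $X_0^*(645)$ was found by Bars and Gonz\'alez \cite{BG2}. The upper bound in Theorem \ref{B} comes from the explicit formula, as in \cite{Mes1}, and needs no Riemann hypothesis.

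We do not obtain infinitely many primitive examples of weights $(2,2,2)$, nor a primitive example of order at least 4.

\subsection*{Structure of the paper}
Section \ref{sec:back} contains background on abelian motives and modular curves. Section \ref{sec:diag} treats the action of an involution on the diagonal, and Section \ref{sec:crit} turns this into a criterion for vanishing order at least 3. In Section \ref{sec:645} we apply it to $X_0^*(645)$ and prove Theorem \ref{C}. In Section \ref{sec:upper} we finish the proof of Theorem \ref{B}. Section \ref{sec:inf}, which is independent of the others, proves Theorem \ref{A}.

\section{Abelian motives and modular curves}\label{sec:back}

We use the formalism of \cite[Sections 2--4]{Qiu}. Let $X$ be a smooth projective curve and $A$ an abelian variety of dimension $g$, both over $\BQ$. Let $\pr$ be the Deninger--Murre projector \cite{DM} onto $h^{2g-1}(A)$. The map $\phi\mapsto\pr_\phi=\pr\circ[\Gamma_\phi]$ is additive on $\Mor(X,A)$ \cite[Corollary A.3.2]{QZ2}, and we extend it linearly to $\Mor(X,A)_\BC$. Elements of $A(\BQ)_\BC\subset\Mor(X,A)_\BC$ are called constant.

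Let $\Delta_n\subset X^n$ be the small diagonal. For $\phi_i\in\Mor(X,A_i)_\BC$, put
$$[\Delta_n]_{\phi_1\otimes\dots\otimes\phi_n}=(\pr_{\phi_1}\times\dots\times\pr_{\phi_n})_*[\Delta_n]\in\Ch_1(A_1\times\dots\times A_n)_\BC .$$
This is multilinear in the $\phi_i$.

\begin{lem}\label{const}
Suppose that $\phi_1^*H^1(A_1,\BC)$ and $\phi_2^*H^1(A_2,\BC)$ are orthogonal under the cup product, and that $c$ is constant. Then $[\Delta_3]_{\phi_1\otimes\phi_2\otimes c}=0$.
\end{lem}

\begin{proof}
We may assume that $c$ is a point. The cycle is then $[\Delta_2]_{\phi_1\otimes\phi_2}\times\pr_*[c]$. Its first factor is a morphism of Chow motives from $h^1(A_1)$ to $h^{2g_2-1}(A_2)(g_2-1)$, where $g_2=\dim A_2$. The target is isomorphic to $h^1(A_2)$ \cite{Kun}. We have $\Hom(h^1(A_1),h^1(A_2))=\Hom(A_2,A_1)_\BQ$ \cite[Sections 4--5]{Sch}, so such a morphism is determined by its cohomology class. Here the class is the pairing $(\eta_1,\eta_2)\mapsto\int_X\phi_1^*\eta_1\wedge\phi_2^*\eta_2$, which is zero.
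\end{proof}

Now let $N$ be square free, and let $X=X_0^*(N)$ be the quotient of $X_0(N)$ by all Atkin--Lehner involutions. It has level $U=\prod U_p$, where $U_p=\PGL_2(\BZ_p)$ for $p\nmid N$, and $U_p$ is the normalizer of an Iwahori subgroup for $p\mid N$. Let $\cN(N)$ be the set of weight 2 newforms $f$ on $\Gamma_0(N_f)$, with $N_f\mid N$, such that $a_p(f)=-1$ for all $p\mid N_f$. The differentials
$$\omega_f=\sum_{d\mid N/N_f}d\,f(q^d)\,\frac{dq}q,\qquad f\in\cN(N),$$
form a basis of $H^0(X_\BC,\Omega^1)$. The Jacobian $J$ of $X$ is isogenous to the product of the $A_f$, one for each Galois orbit, and $\End(J_{\overline\BQ})_\BQ$ is the product of their totally real Hecke fields \cite[Section 2]{BG2}.

Realize the representation $\pi_f$ in morphisms to $A_f$, as in \cite[3.2]{YZZ}. Its $U$-invariants form a line, spanned by some $\phi_f\in\Mor(X,A_f)_\BC$. The space $\phi_f^*H^1(A_f,\BC)$ is the $f$-eigenspace of $H^1(X,\BC)$. These eigenspaces are mutually orthogonal, since the Hecke operators prime to $N$ are self-adjoint.

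\begin{lem}\label{analytic}
Let $f_1,f_2,f_3\in\cN(N)$ be distinct, and let $V$ be the tensor product of their $\ell$-adic representations. Put $L(s)=L(s,f_1\otimes f_2\otimes f_3)$ and $Q=\mathrm{lcm}(N_{f_i})^4\gcd(N_{f_i})$.

\textup{(1)} $V$ is absolutely irreducible on every open subgroup of $G_\BQ$.

\textup{(2)} For every $p$ there is a nonzero invariant trilinear form $\ell_p$ on $\pi_{f_1,p}\otimes\pi_{f_2,p}\otimes\pi_{f_3,p}$, unique up to scalar.

\textup{(3)} The function $\Lambda(s)=Q^{s/2}\Gamma_\BC(s)\Gamma_\BC(s-1)^3L(s)$ is entire of order one and satisfies $\Lambda(s)=-\Lambda(4-s)$. Every Dirichlet twist of $L(s)$ is entire.
\end{lem}

\begin{proof}
By Faltings' theorem and the description of $\End(J_{\overline\BQ})$, the three factors of $V$ are irreducible and pairwise non-isomorphic on every open subgroup. They have equal determinants. By Goursat's lemma, the Lie algebra of their joint image contains $\mathfrak{sl}_2^3$. This gives (1).

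By Prasad's dichotomy \cite{Pra}, (2) can fail only if there is an invariant form for the division quaternion algebra. This requires all three components to be special. They then all correspond to the nontrivial unramified quadratic character, whose cube is nontrivial. So (2) holds.

By \cite{Pra} again, the root number is $1$ at every prime and $-1$ at infinity. The conductor exponent at $p$ is $0,4,4,5$ when $0,1,2,3$ of the components are special. Finally, $L(s)$ is a Rankin--Selberg $L$-function of cusp forms on $\GL_4\times\GL_2$ by \cite{Ram}, which gives the analytic assertions.
\end{proof}

\section{Diagonals and involutions}\label{sec:diag}

Let $\sigma$ be an involution of $X=X_0^*(N)$ over $\BQ$. Since $\End(J)_\BQ$ is a product of fields, $\sigma$ acts on each $A_f$ by a sign $\varepsilon_f$. Hence
$$\sigma^*\omega_f=\varepsilon_f\omega_f,\qquad \phi_f\circ\sigma=\varepsilon_f\phi_f+c_f,$$
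with $c_f$ constant. The constant need not vanish, because $\sigma$ can move the cusp.

\begin{prop}\label{van}
Let $f_1,f_2,f_3\in\cN(N)$ be distinct, and put $\phi=\phi_{f_1}\otimes\phi_{f_2}\otimes\phi_{f_3}$. If $\varepsilon_{f_1}\varepsilon_{f_2}\varepsilon_{f_3}=-1$, then $[\Delta_3]_\phi=0$.
\end{prop}

\begin{proof}
The automorphism $(\sigma,\sigma,\sigma)$ preserves $\Delta_3$. So $[\Delta_3]_\phi$ is unchanged when each $\phi_{f_i}$ is replaced by $\varepsilon_{f_i}\phi_{f_i}+c_{f_i}$. Expand by multilinearity. Distinct eigenspaces are orthogonal, and a constant pulls $H^1$ back to zero. So every term containing a constant vanishes by Lemma \ref{const}. What remains is $[\Delta_3]_\phi=-[\Delta_3]_\phi$.
\end{proof}

\section{A criterion for central vanishing order at least 3}\label{sec:crit}

Let $f_1,f_2,f_3\in\cN(N)$ be distinct, and let $\phi$ be as above. Let $v_{i,p}$ span the line of $U_p$-invariants in $\pi_{f_i,p}$. The height formula of \cite{GK,YZZ0} says that
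\begin{equation}\tag{GK}
\left\langle[\Delta_3]_\phi,[\Delta_3]_\phi\right\rangle=c\cdot L'(2,f_1\otimes f_2\otimes f_3)\prod_{p\mid N}\ell_p(v_{1,p},v_{2,p},v_{3,p})^2,\qquad c\neq0,
\end{equation}
where the left side is the Beilinson--Bloch height. We will need it only for $N=645$.

To use (GK) we must know when the local factors are nonzero. Our forms have different levels, so special and unramified components occur together. The next lemma covers all cases. For closely related test vector results, see \cite{GP,DN}.

\begin{lem}\label{test}
Let $p\mid N$. Then $\ell_p(v_{1,p},v_{2,p},v_{3,p})=0$ if and only if
$$p\nmid N_{f_1}N_{f_2}N_{f_3}\quad\text{and}\quad a_p(f_1)+a_p(f_2)+a_p(f_3)=-(p+1).$$
\end{lem}

\begin{proof}
We work on the Bruhat--Tits tree of $\PGL_2(\BQ_p)$. If $\pi_{f,p}$ is unramified, it is spanned by an equivariant family of vectors $v_x$ indexed by the vertices. If it is special, it is spanned by an equivariant family $v_e$ indexed by the unoriented edges. At each vertex $x$ we have, respectively,
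\begin{equation}\label{rel}
\sum_{y\sim x}v_y=a_p(f)v_x,\qquad\qquad\sum_{e\ni x}v_e=0.
\end{equation}
So $\ell_p$ is an invariant function $\ell(c_1,c_2,c_3)$ of three cells, each a vertex or an edge as appropriate. The convex hull $S$ of three cells has at most three leaves. Every isometry between such subtrees is induced by $\PGL_2(\BQ_p)$, because this group is triply transitive on the ends of the tree.

Suppose that a leaf $y$ of $S$ lies in only one of the cells, say $c_1$. Let $x$ be its neighbor in $S$, and let $S'$ be $S$ with $y$ removed. Then $c_2,c_3\subset S'$. The $m\geq1$ neighbors of $x$ outside $S'$ are permuted transitively by the pointwise stabilizer of $S'$. Hence \eqref{rel} at $x$ expresses $m\,\ell(c_1,c_2,c_3)$ through values of $\ell$ on triples inside $S'$.

By induction, $\ell$ is determined by its values on triples with no such leaf. For these, either $S$ is a vertex, or $S$ has at least two leaves, each lying in at least two cells. In the second case some cell contains two leaves, so that cell is an edge $e=\{x,y\}$ equal to $S$. List the special components first. If there are $0,1,2,3$ of them, the remaining triples form the single orbit of
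$$(x,x,x),\qquad(e,x,y),\qquad(e,e,x),\qquad(e,e,e),$$
respectively. Since $\ell\ne0$, it is nonzero on this triple.

Take $U_p$ to be the stabilizer of $e$. Its invariant vectors are $v_e$ and $v_x+v_y$. Summing over the edges at $x$ and using \eqref{rel}, we get $\ell(e,x,x)=0$ in the second case and $\ell(y,x,x)=a_p(f_1)\ell(x,x,x)/(p+1)$ in the first. So $\ell_p(v_{1,p},v_{2,p},v_{3,p})$ equals, in the four cases,
$$2\Big(1+\frac{\sum_ia_p(f_i)}{p+1}\Big)\ell(x,x,x),\qquad2\ell(e,x,y),\qquad2\ell(e,e,x),\qquad\ell(e,e,e).$$
The lemma follows.
\end{proof}

\begin{rmk}
The exceptional case occurs, and has to be excluded from \cite[Lemma 5.4]{Qiu}. For $N=366$ and $p=2$, the three forms of levels 61 and 183 have $a_2=-1$ and $-1\pm\sqrt2$.
\end{rmk}

\begin{thm}\label{crit}
Grant \textup{(GK)}. Let $f_1,f_2,f_3\in\cN(N)$ be distinct, and assume that
\begin{itemize}
\item $N$ is the least common multiple of their levels, and
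\item $X_0^*(N)$ has an involution over $\BQ$ with $\varepsilon_{f_1}\varepsilon_{f_2}\varepsilon_{f_3}=-1$.
\end{itemize}
Then $L(s,f_1\otimes f_2\otimes f_3)$ is primitive and vanishes to order at least $3$ at $s=2$.
\end{thm}

\begin{proof}
The left side of (GK) is zero by Proposition \ref{van}. The local factors are nonzero by Lemma \ref{test}. So the central derivative vanishes. By Lemma \ref{analytic}, the $L$-function is primitive and its order is odd.
\end{proof}

\section{The involution of Bars and Gonz\'alez}\label{sec:645}

Let $N=645=3\cdot5\cdot43$. The curve $X_0^*(645)$ has genus 5, and
$$\cN(645)=\{f_1,f_2,f_3,h,h'\}.$$
Here $f_1,f_2,f_3$ are attached to the curves $43a$, $129a$, $215a$ of \cite{Cre}, which are the $E_i$ of Theorem \ref{B}. The forms $h,h'=q\pm\sqrt2\,q^2+\cdots$ have level 645. See \cite[Section 3]{BG1} and \cite[Section 4]{BG2}.

\begin{thm}[{\cite[Theorem 2 and Section 4]{BG2}}]
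The curve $X_0^*(645)$ has an involution over $\BQ$ which acts by $+1$ on $\omega_h,\omega_{h'}$ and by $-1$ on $\omega_{f_1},\omega_{f_2},\omega_{f_3}$.
\end{thm}

Theorem \ref{crit} now gives the following.

\begin{thm}\label{four}
Grant \textup{(GK)}. The four $L$-functions
$$L(s,f_1\otimes f_2\otimes f_3),\qquad L(s,h\otimes h'\otimes f_i)\quad(i=1,2,3)$$
are primitive and vanish to order at least $3$ at $s=2$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{C}]
Take the base changes of $h,h',f_2$ to the cyclic field $F$. The tensor product of their representations is irreducible by Lemma \ref{analytic} (1). Its $L$-function is
$$\prod_\chi L(s,h\otimes h'\otimes f_2\otimes\chi),$$
where $\chi$ runs over the characters of $\mathrm{Gal}(F/\BQ)$. Every factor is entire, and the factor $\chi=1$ has order at least 3 by Theorem \ref{four}.

For a quadratic character $\chi$ of conductor prime to $Q$, the twisted root number is $-\chi(Q)$. Take for $\chi$ the character of $\BQ(\sqrt2)\subset F$. Since $Q=645^4\cdot129\equiv1\pmod 8$, this factor also vanishes at $s=2$.
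\end{proof}

\begin{rmk}
Let $F$ be a real multiquadratic field, unramified at 3 and 5, in which 43 splits completely. The same sign computation shows unconditionally that the triple product of $E_1,E_2,E_3$ over $F$ has central vanishing order at least $[F:\BQ]$. This is why we fix the field in Theorem \ref{C} and insist on primitivity elsewhere.
\end{rmk}

\section{An upper bound for the vanishing order}\label{sec:upper}

Let $L(s)=L(s,f_1\otimes f_2\otimes f_3)$ be the $L$-function of Theorem \ref{B}, so that $Q=645^4\cdot43$. Let $r$ be its order at $s=2$. This section does not use (GK).

\begin{prop}\label{upper}
We have $r<5$.
\end{prop}

\begin{proof}
Put $b=\log100$, and define
$$k(x)=\max(1-|x|/b,\,0)\,\sech(x/2),\qquad\Phi(z)=\int_\BR k(x)e^{zx}\,dx.$$
On the lines $\mathrm{Re}\,z=\pm1/2$, the function $\mathrm{Re}\,\Phi$ is the Fourier transform of the triangle function, so it is nonnegative. Also $\Phi$ tends to $0$ at infinity in the strip between these lines. By the maximum principle, $\mathrm{Re}\,\Phi\geq0$ on that strip.

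The zeros $\varrho$ of $\Lambda$ satisfy $|\mathrm{Re}\,\varrho-2|\leq1/2$, by the Euler product and the functional equation. Therefore $r\,\Phi(0)\leq\sum_\varrho\Phi(\varrho-2)$.

Write $-L'(s)/L(s)=\sum_{n=p^j}t(n)(\log p)n^{-s}$, and put
$$w(x)=\frac{3e^{-x}+e^{-2x}}{1-e^{-x}},\qquad T(n)=\frac{t(n)\log p}{n^2}\cdot\frac{2\sqrt n}{n+1}\Big(1-\frac{\log n}b\Big).$$
The explicit formula \cite[Section I]{Mes1} evaluates the sum over the zeros and gives
\begin{equation}\label{EF}
r\,\Phi(0)\leq\log Q-8\log2\pi+2-8\gamma+2\int_0^\infty(1-k(x))w(x)\,dx-2\sum_{n<100}T(n).
\end{equation}
Here $\gamma$ is Euler's constant, and $2-8\gamma=2\frac{\Gamma'}{\Gamma}(2)+6\frac{\Gamma'}{\Gamma}(1)$.

\emph{The left side.} Expanding $\sech(x/2)$ in powers of $e^{-x/2}$ gives
\begin{equation}\label{left}
\Phi(0)=2\pi-\frac{16}b\sum_{j\geq0}(-1)^j\frac{1-10^{-2j-1}}{(2j+1)^2}>3.44.
\end{equation}

\emph{The conductor and the gamma factor.} We have $\log Q-8\log2\pi+2-8\gamma<12.318$. For $x\geq0$,
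$$1-k(x)\leq1-\sech(x/2)+\frac xb\sech(x/2).$$
Let $\kappa=0.915965\ldots$ be Catalan's constant. With $z=e^{-x/2}$, we compute
\begin{align*}
\int_0^\infty(1-\sech(x/2))\,w(x)\,dx&=2\int_0^1\frac{z(1-z)(3+z^2)}{(1+z)(1+z^2)}\,dz=3+\pi-8\log2<0.597,\\
\int_0^\infty x\sech(x/2)\,w(x)\,dx&=\sum_{j\geq0}\Big(\frac{24}{(4j+3)^2}+\frac8{(4j+5)^2}\Big)=2\pi^2-8\kappa-8<4.412.
\end{align*}
So the terms on the right of \eqref{EF} before the last sum add up to less than $15.43$.

\emph{The primes.} The values $a_p(E_i)$ for $p\leq61$ are as follows. They can be found by counting points, or in \cite{Cre}.
{\small
$$\setlength{\arraycolsep}{2.5pt}
\begin{array}{c|*{18}{r}}
p&2&3&5&7&11&13&17&19&23&29&31&37&41&43&47&53&59&61\\\hline
E_1&-2&-2&-4&0&3&-5&-3&-2&-1&-6&-1&0&5&-1&4&-5&-12&2\\
E_2&0&-1&-2&-2&-5&3&-3&2&-1&0&-5&8&-7&-1&-8&3&12&-8\\
E_3&0&0&-1&-2&-1&-1&-3&-2&-1&4&3&-8&5&-1&0&-5&12&-4
\end{array}$$}%
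For $p\neq43$, the number $t(p^j)$ is the product over the three curves of the trace of the $j$-th power of Frobenius, where a curve with bad reduction contributes $(-1)^j$. The Euler factor at 43 is $(1+43^{-s})^{-1}(1+43^{1-s})^{-2}$. Apart from the primes above 61, the nonzero terms with $n<100$ are these.
$$\begin{array}{c|*{9}{r}}
n&5&9&11&13&16&17&19&23&25\\\hline
t(n)&-8&12&15&15&-512&-27&8&-1&-36\\
\lfloor10^3T(n)\rfloor&-250&51&78&51&-260&-47&10&-1&-11
\end{array}$$
$$\begin{array}{c|*{8}{r}}
n&31&41&43&49&53&59&61&81\\\hline
t(n)&15&-175&-87&-1400&75&-1728&64&-252\\
\lfloor10^3T(n)\rfloor&4&-23&-10&-50&3&-60&1&-1
\end{array}$$
The entries of the two bottom rows add up to $-515$. For $p=67,71,73,79,83,89,97$, we use Hasse's bound $|t(p)|\leq8p^{3/2}$. It bounds $10^3|T(p)|$ by $87,71,64,45,35,21,5$, with sum $328$. Hence $\sum_{n<100}T(n)\geq-0.843$.

Now \eqref{EF} and \eqref{left} give $3.44\,r<15.43+1.686<17.2$, so $r<5$.
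\end{proof}

Since $r$ is odd, Theorem \ref{B} follows from Lemma \ref{analytic}, Theorem \ref{four} and Proposition \ref{upper}.

\section{Infinite families over totally real fields}\label{sec:inf}

Let $F$ be totally real of degree $m$. Choose a finite place $v$ of $F$, unramified over a prime $p>5$, such that $-3$ is not a square in the residue field $k_v$. There are infinitely many such places, since $\sqrt{-3}\notin F$. Note that $|k_v|\equiv2\pmod3$. Put
$$E:\ y^2=c(x),\qquad c(x)=x(x-9)^2-3p^2(x-1)^2.$$
Since $c(0)<0$, $c(1)>0$ and $c(9)<0$, the cubic $c$ has three distinct positive roots. So $E$ is an elliptic curve over $\BQ$. It has split multiplicative reduction at $p$, and therefore no complex multiplication. Put
$$\alpha(t)=t^4+(27+3p^2)t^2+p^2,\qquad\beta(t)=t^3+3t,\qquad D(t)=c(t^2).$$
The construction rests on two identities, both checked by direct expansion:
\begin{equation}\label{W}
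\alpha'\beta-\alpha\beta'=D,\qquad\qquad\prod_{\beta(t)=0}\alpha(t)=\left(8p(p^2+9)\right)^2.
\end{equation}
Let $C$ be the genus 2 curve $w^2=D(t)$, and let $E_t$ be the twist $D(t)y^2=c(x)$ of $E$.

\begin{lem}\label{rank}
For all but finitely many $\theta\in\overline\BQ$ of degree at most $4m$, the group $E_\theta(\BQ(\theta))$ has rank at least $2$.
\end{lem}

\begin{proof}
Let $s=(t-3)/(t+1)$. Replacing $t$ by $s$ multiplies both $t(t^2-9)$ and $t^2-1$ by $-8/(t+1)^3$. So $D(s)=64D(t)/(t+1)^6$, and $E_t$ has the $\BQ(t)$-points
$$(t^2,\,1),\qquad\left(s^2,\,8/(t+1)^3\right).$$
The corresponding maps $C\to E$ pull $dx/y$ back to $2t\,dt/w$ and $(t-3)\,dt/w$. Hence the points are independent. The curve $E_t$ is not constant over $\overline\BQ(t)$, since $D$ is square free. By Silverman's specialization theorem \cite{Sil}, the points stay independent outside a set of $\theta$ of bounded height.
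\end{proof}

Let $\varphi=\alpha/\beta$, a rational function of degree 4. By \eqref{W}, its critical points are the six roots of $D$. Let $K$ be a field of characteristic zero, and let $u\in K$ be a non-critical value of $\varphi$. Then $P_u=\alpha-u\beta$ has four distinct roots $\theta_i$, and $C$ has eight points $(\theta_i,\pm w_i)$ above $u$. The Galois action on these points is by signed permutations, and defines
$$\rho_u:G_K\to\{\pm1\}^4\rtimes S_4\subset\mathrm O_4(\BR).$$
Write $K[t]/(P_u)=\prod_jM_j$ as a product of fields, and let $\chi_j$ be the character of $G_{M_j}$ attached to the square root of the image of $D(t)$. Then
\begin{equation}\label{ind}
\rho_u=\bigoplus_j\Ind_{M_j}^K\chi_j.
\end{equation}

We first study $\rho_u$ over $\BR$ and over $F_v$. The function $\varphi$ is odd. On $(0,\infty)$ it is positive and tends to $+\infty$ at both ends. Its three critical points there are therefore a minimum, a maximum and a minimum. Let $u_0$ be its value at the maximum. No other critical point has the value $u_0$. For real $u$ slightly smaller than $u_0$, all four $\theta_i$ are real, and $D=\beta^2\varphi'$ has alternating signs at them. Thus, for such $u$,
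\begin{equation}\label{conj}
\rho_u(\text{complex conjugation})=\diag(-1,1,-1,1).
\end{equation}

\begin{lem}\label{local}
Let $K=F_v$. The values $u=1$ and $u=9+p$ are not critical, and the space of invariants of $\rho_u$ has dimension $2$ and $1$, respectively. Moreover, $P_{9+p}$ has an irreducible cubic factor.
\end{lem}

\begin{proof}
By \eqref{ind}, we must count the fields $M_j$ in which $D(t)$ is a square. Both values of $u$ are units, and $P_u(0)=p^2$, $P_u'(0)=-3u$. So $P_u$ has a root $\theta_0\in p^2\cO_v$. Then $D(\theta_0)\in-3p^2(1+p\cO_v)$ is not a square. The complementary cubic factor is congruent modulo $p^2$ to
$$t^3-ut^2+27t-3u=\frac{(9+u)(t-3)^3+(9-u)(t+3)^3}{18}.$$

Let $u=1$. The roots of the reduced cubic are given by $\left(\frac{t-3}{t+3}\right)^3=-4/5$. Cubing is bijective on $k_v$, so the reduced cubic is a linear factor times an irreducible quadratic. None of its roots is $0$ or $\pm3$. Hence $D(t)\equiv(t(t^2-9))^2$ is the square of a unit in both corresponding fields.

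Let $u=9+p$. The cubic is congruent to $(t-3)^3-p(t^2+3)$, so it is Eisenstein in $t-3$. For a root $\theta$, the element $(\theta(\theta^2-9))^2$ has valuation $2/3$, while $3p^2(\theta^2-1)^2$ has valuation 2. So $D(\theta)$ is a square in $F_v(\theta)$.
\end{proof}

Let $G\subset\SO_4(\BR)$ be the group of signed permutation matrices of determinant 1. It is solvable of order 192. It acts irreducibly on $\BC^4$, because its diagonal subgroup has four distinct characters there, and these are permuted transitively.

\begin{lem}\label{mono}
The image of $\rho_u$ always lies in $G$. If $u$ is an indeterminate and $K=\overline\BQ(u)$, the image is $G$.
\end{lem}

\begin{proof}
By \eqref{W}, we have $w_i^2=D(\theta_i)=\beta(\theta_i)P_u'(\theta_i)$. Also $\prod_i\beta(\theta_i)=\prod_{\beta(t)=0}\alpha(t)$. Hence
$$\frac{w_1w_2w_3w_4}{\prod_{i<j}(\theta_i-\theta_j)}=\pm8p(p^2+9)\in\BQ^\times.$$
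A signed permutation multiplies the left side by its determinant. This proves the first assertion.

The covering $C\to\BP^1$ given by $\varphi$ has one point of ramification index 4 above $u_0$, and its other points above $u_0$ are unramified. A generator of inertia at $u_0$ therefore maps to a transposition in $S_4$, and its square is $\diag(-1,-1,1,1)$ after reordering.

The Galois group of $P_u$ over $F(u)$ is transitive and contains this transposition. It contains a 3-cycle by specializing to $u=9+p$ and using Lemma \ref{local}. So it is $S_4$. The Galois group over $\overline\BQ(u)$ is a normal subgroup containing a transposition, so it is $S_4$ too. Conjugating $\diag(-1,-1,1,1)$, we see that the image of $\rho_u$ contains all eight even sign changes. Its order is thus at least $8\cdot24=192$.
\end{proof}

\begin{prop}\label{choose}
There are infinitely many $u\in F$, giving pairwise non-isomorphic representations $\Ind_F^\BQ\rho_u$, such that
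\begin{enumerate}
\item $\rho_u(G_F)=G$, and $\Ind_F^\BQ\rho_u$ is absolutely irreducible;
\item \eqref{conj} holds at every real place of $F$;
\item the global root number of $E_F$ twisted by $\rho_u$ is $-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W_x(u)=\pm1$ be the local root number of $E\otimes\rho_u$ at a place $x$ of $F$. The representation $\rho_u$ is real, of dimension 4 and of determinant 1. By Rohrlich's formulas \cite[Theorem 2 and Proposition 8]{Roh}, $W_x(u)=1$ if $x$ is real or $E$ has good reduction at $x$. At the split multiplicative place $v$, they give $W_v(u)=(-1)^d$, where $d$ is the dimension of the $G_{F_v}$-invariants of $\rho_u$.

By Krasner's lemma, the local representation $\rho_u$ is locally constant in the non-critical value $u\in F_x$. At each bad place $x\neq v$ of $E_F$, fix a nonempty open set of such values on which $W_x$ is constant. At $v$, choose a small neighborhood of either $1$ or $9+p$, so that $\prod_xW_x=-1$. Lemma \ref{local} makes this possible. At each real place, choose a small interval just below $u_0$. Every $u\in F$ in these open sets satisfies (2) and (3).

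Write $u=\sum_{j=1}^mu_jb_j$ in a $\BQ$-basis $(b_j)$ of $F$. Let $F'$ be any number field containing the Galois closure $\widetilde F$ of $F$. If the $u_j$ are indeterminates, the $m$ conjugates $\sum_ju_j\tau(b_j)$ are algebraically independent. By Lemma \ref{mono}, their representations have joint image $G^m$ over $F'(u_1,\dots,u_m)$. We apply Hilbert's irreducibility theorem, in the form which allows finitely many open local conditions \cite[Chapter 3]{Ser1}. It gives $(u_j)\in\BQ^m$ such that $u$ lies in our open sets and
$$(\rho_{\tau(u)})_\tau:G_{F'}\to G^m$$
is surjective.

The restriction of $\Ind_F^\BQ\rho_u$ to $G_{\widetilde F}$ is then a sum of $m$ pairwise non-isomorphic irreducible representations, permuted transitively by $G_\BQ$. This proves (1). To get a new representation, enlarge $F'$ so that all the previous ones become trivial on $G_{F'}$, and repeat.
\end{proof}

\begin{lem}\label{tensor}
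For $u$ as in Proposition \ref{choose}, we have $\rho_u\cong\rho_g\otimes\rho_h$, where $g,h$ are non-dihedral Hilbert newforms over $F$ of parallel weight one with $\det\rho_g\cdot\det\rho_h=1$.
\end{lem}

\begin{proof}
Identify $\BR^4$ with the Hamilton quaternions. Then $\SO_4(\BR)=(\mathrm{SU}_2\times\mathrm{SU}_2)/\{\pm1\}$, acting on $\BC^4=\BC^2\otimes\BC^2$. So $\rho_u$ gives two projective representations of dimension 2. By Tate's theorem \cite[Section 6]{Ser2}, the first lifts to an Artin representation $\rho_1$. There is then a unique Artin representation $\rho_2$ with $\rho_u=\rho_1\otimes\rho_2$. Since $\rho_u$ preserves the quadratic form, $\det\rho_1\det\rho_2=1$.

If $\rho_1$ were even at a real place, then $\rho_2$ would be too, and complex conjugation would act by a scalar. This contradicts \eqref{conj}. So both are totally odd.

The group $G$ contains the left and right multiplications by $i,j,k$, and the cyclic permutation of $i,j,k$. So the projective image of each $\rho_i$ contains $A_4$. Being solvable, it is tetrahedral or octahedral. The theorem of Langlands and Tunnell \cite{Lan,Tun} now provides $g$ and $h$.
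\end{proof}

We need two more published results.
\begin{itemize}
\item A classical newform of weight at least 2 has a base change to every totally real field \cite{Die}. So $E$ and its quadratic twists are modular over every such field.
\item Let a modular elliptic curve over a totally real field have a place of multiplicative reduction. If its analytic rank is at most 1, then its rank equals its analytic rank \cite[Theorem A]{Zha}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{A}]
Let $f$ be the Hilbert newform of $E_F$. Take $u$ as in Proposition \ref{choose} and $g,h$ as in Lemma \ref{tensor}. Let $\theta$ be a root of $P_u$. By parts (1) and (2) of the proposition, $M=F(\theta)$ is a totally real quartic extension of $F$. By \eqref{ind},
$$L(s,f\otimes g\otimes h)=L(s,E_F\otimes\rho_u)=L(s,E_\theta/M).$$
After discarding finitely many $u$, the group $E_\theta(M)$ has rank at least 2 by Lemma \ref{rank}. By Lemma \ref{local} and the choice of $u$, the element $D(\theta)$ is a square at some place of $M$ above $v$. The curve $E_\theta$ has multiplicative reduction there. So its analytic rank is at least 2. The root number is $-1$, so the analytic rank is at least 3.

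Finally, put $R=\Ind_F^\BQ\rho_u$ and $V=H^1(E_{\overline\BQ},\overline\BQ_\ell)$. The representation of $G_\BQ$ attached to our $L$-function is $V\otimes R$. Since $E$ has no complex multiplication, $V$ is irreducible on every open subgroup of $G_\BQ$. So every subrepresentation of $V\otimes R$ has the form $V\otimes R'$ with $R'\subset R$ a subrepresentation. As $R$ is irreducible, the $L$-function is primitive. Moreover $R=\Hom_H(V,V\otimes R)$ for every small enough open normal subgroup $H$. So non-isomorphic $R$ give non-isomorphic $V\otimes R$, and hence distinct $L$-functions.
\end{proof}

\end{document}
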